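\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newcommand{\ot}{\mathrm{ot}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\scc}{$\sigma$-closed\,$*$\,ccc}
\newcommand{\cscc}{ccc\,$*$\,$\sigma$-closed\,$*$\,ccc}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\newcommand{\WCG}{\mathrm{WCG}}
\newcommand{\BPFA}{\mathrm{BPFA}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Bounded forcing axioms below Axiom A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete the separation of the hierarchy of bounded forcing axioms
studied by Asper\'o, Friedman, Mota and Sabok. Even the full forcing
axiom for \scc\ forcings does not imply the bounded forcing axiom for
Axiom A forcings. On the other hand, the bounded forcing axiom for
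\scc\ forcings, the weakest in the hierarchy, already implies
$2^{\aleph_0}=2^{\aleph_1}=\aleph_2$. We remove the thinness hypothesis
from the separation by weak club guessing, and show that the resulting
principles do not form a decreasing or increasing chain. These results
answer three questions of those authors. Finally, we characterize
their strong Axiom A and show that it does not imply embeddability
into \scc.
\end{abstract}

\maketitle

\section{Introduction}

Many applications of the Proper Forcing Axiom follow one pattern. A
$\sigma$-closed forcing collapses the relevant objects to size
$\aleph_1$, and a ccc forcing does the rest. Baumgartner conjectured
that every forcing satisfying his Axiom A \cite{baumgartner} embeds
into such an iteration. By Ishiu \cite{ishiu}, Axiom A is the same as
${<}\omega_1$-properness up to forcing equivalence, and above it lie
Shelah's classes of $\alpha$-proper forcings \cite{shelah}. The
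corresponding bounded forcing axioms form a hierarchy
\[
\BPFA\Rightarrow\BPFA_\omega\Rightarrow\BPFA_{\omega^2}\Rightarrow\cdots
\Rightarrow\mathrm{BAAFA}\Rightarrow
\mathrm{BFA}(\sigma\text{-closed}*\text{ccc}),
\]
where BAAFA is the axiom for Axiom A forcings. All of them are
equiconsistent with a reflecting cardinal \cite{gs,todorcevic}.

Weinert \cite{weinert} separated BAAFA from BPFA. Asper\'o, Friedman,
Mota and Sabok \cite{afms} separated the axioms $\BPFA_\alpha$ from one
another and gave a counterexample to Baumgartner's conjecture. They
asked whether the last implication above reverses
\cite[Question 4.1]{afms}, that is, whether the conjecture survives at
the level of bounded forcing axioms. It does not.

\begin{theorem}\label{separation}
\textup{(a)} Relative to a supercompact cardinal, it is consistent that
\textup{BAAFA} fails while the forcing axiom holds for every $Q$ such
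that $S\times Q$ is proper for all $\sigma$-closed $S$.

\textup{(b)} Relative to a reflecting cardinal, it is consistent that
\textup{BAAFA} fails while \textup{BFA(\scc)} holds.

In both models even \textup{BFA(\cscc)} fails.
\end{theorem}

The class in (a) contains all forcings embeddable into \scc. The
closest earlier result is due to K\"onig \cite{koenig}. He showed that
the forcing axiom for \scc\ forcings is consistent with the
approachability property at $\omega_2$, which separates the
\emph{unbounded} axioms. His model satisfies BPFA. We follow his idea
of always collapsing first, but we need a failure that is visible
inside $H(\omega_2)$.

Todor\v{c}evi\'c and Veli\v{c}kovi\'c derived $2^{\aleph_0}=\aleph_2$
from the unbounded axiom for \scc\ forcings (see \cite{velickovic}).
Moore \cite{moore} derived it from BPFA, using forcings which are not
$\omega$-proper; see also \cite{cv}. As far as we know, none of the
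other axioms in the hierarchy was known to bound the continuum. We show
that they all do, which answers \cite[Question 4.4]{afms}.

\begin{theorem}\label{continuum}
\textup{BFA(\scc)} implies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$. It also
implies that $\mathcal P(\omega_1)$ has a well-ordering definable over
$H(\omega_2)$ from a parameter.
\end{theorem}

The separation in \cite[Theorem 1.1]{afms} rests on the weak club
guessing principles $\WCG_\beta$, restricted to \emph{thin} ladder
systems. (Related principles are separated in \cite{am}.) We remove the
restriction, and answer \cite[Question 4.3]{afms} in the negative.

\begin{theorem}\label{wcg}
\textup{(a)} If $\alpha<\beta<\omega_1$ are indecomposable, then
$\BPFA_\alpha$ refutes $\WCG_\beta$.

\textup{(b)} It is consistent that $\WCG_{\omega^\omega}$ holds and
$\WCG_\omega$ fails.
\end{theorem}

Finally, \cite[Theorem 1.3]{afms} asserts that a forcing is embeddable
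into \scc\ if and only if it satisfies strong Axiom A. We determine
what strong Axiom A means, and find that one direction of this
assertion is false.

\begin{theorem}\label{strong}
For a forcing $P$ the following are equivalent:
\begin{itemize}
\item[(i)] $P$ satisfies strong Axiom A,
\item[(ii)] every $\sigma$-closed forcing forces that $P$ is
${<}\omega_1$-proper,
\item[(iii)] some $\sigma$-closed forcing forces that $P$ is
${<}\omega_1$-proper and $|P|\leq\aleph_1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{counterexample}
There is, in \textup{ZFC}, a forcing which satisfies strong Axiom A and
is not embeddable into \scc.
\end{theorem}

Sections \ref{sec:sep}, \ref{sec:cont} and \ref{sec:wcg} prove Theorems
\ref{separation}, \ref{continuum} and \ref{wcg} respectively. Section
\ref{sec:strong} treats strong Axiom A. The four sections can be read
independently.

\subsection{Remark}
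Definitions, statements and numbers quoted from \cite{afms} are those
of its arXiv version. A \emph{tower} is a continuous chain
$\langle M_i\rangle$ of countable elementary submodels of some large
$H(\theta)$ with $\langle M_j:j\leq i\rangle\in M_{i+1}$. A forcing $P$
is \emph{$\alpha$-proper} if for every tower of length $\alpha$ with
$P\in M_0$, each condition in $M_0$ has an extension generic for all
the $M_i$. As in \cite{afms}, we do not require $\alpha\in M_0$. The
parameters used to define $P$ are assumed to lie in $M_0$, since they
can be coded into $P$.

We use bounded forcing axioms in Bagaria's form \cite{bagaria}: a
$\Sigma_1$ statement with parameters in $H(\omega_2)$ which is forced by
a member of the class is true. We also use the fact that ccc forcings
remain ccc in $\sigma$-closed extensions \cite[Lemma 3.2]{afms}.

\section{Separating the last two axioms}\label{sec:sep}

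We need two known tools. The first is the \emph{approximation property}
(see \cite{hamkins}). Suppose that $V[G]$ is an extension by Cohen
forcing followed by $\Col(\omega_1,\lambda)$. If $Y\in V[G]$,
$Y\subseteq V$, and $Y\cap x\in V$ for all countable $x\in V$, then
$Y\in V$.

The second is due to Baumgartner \cite{baumgartner}. Say that a tree $T$
of height $\omega_1$ is \emph{sealed} by a family $\mathcal B$ of
branches if there are $f:T\to\omega$ and
$B_s\in\mathcal B\cup\{\emptyset\}$, for $s\in T$, such that $s<t$ and
$f(s)=f(t)$ imply $t\in B_s$. Every uncountable branch is then one of
the $B_s$, also in any outer model with the same $\omega_1$.

If $T$ has size $\aleph_1$ and at most $\aleph_1$ uncountable branches
$B_i$, then a ccc forcing seals it by these branches. Indeed, delete all
nodes of each $B_i\setminus\bigcup_{j<i}B_j$ except the least one. What
remains has no uncountable chain, so it can be specialized by a ccc
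forcing. Give each deleted node the value of the corresponding least
node.

The next definition is a transitive version of the guessing models of
Viale and Weiss \cite{vw}; compare also \cite{ck}.

\begin{definition}
A transitive model $M$ of $\mathrm{ZFC}^-$ of size $\aleph_1$ is
\emph{guessing} if $\omega_1^M=\omega_1$, the ordinal
$\alpha=\omega_2^M\in M$ has cofinality $\omega_1$, and
\begin{itemize}
\item[(G1)] in $M$, every tree of size and height $\omega_1$ has at most
$\aleph_1$ uncountable branches,
\item[(G2)] if $Y\subseteq\alpha$ and $Y\cap x\in M$ for every countable
$x\in M$, then $Y\in M$.
\end{itemize}
\end{definition}

\begin{lemma}\label{exists}
\textup{BFA(\cscc)} implies that every $z\in H(\omega_2)$ belongs to a
guessing model.
\end{lemma}

\begin{proof}
Let $T$ be a tree of size and height $\omega_1$. Cohen forcing followed
by $\Col(\omega_1,2^{\aleph_1})$ adds no uncountable branches to $T$,
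and a ccc forcing then seals it. Being sealed is $\Sigma_1$, so $T$ is
sealed in $V$. Thus $M=H(\omega_3)$ satisfies (G1).

Put $\alpha=\omega_2$, add a Cohen real and force with
$\Col(\omega_1,|M|)$. In the extension, $\alpha$ is the union of an
increasing sequence $\langle x_\xi:\xi<\omega_1\rangle$ of countable sets
from $V$. Consider the tree of pairs $(\xi,t)$ with $t\in M$ and
$t\subseteq x_\xi$, ordered by restriction. Its uncountable branches
correspond to the sets $Y\subseteq\alpha$ with $Y\cap x_\xi\in M$ for all
$\xi$. By the approximation property these sets are in $M$. So a ccc
forcing seals the tree by branches given by members of $M$.

The existence of $M\ni z$, of $\langle x_\xi\rangle$ and of such a
sealing, with all the clauses of the definition other than (G2), is a
$\Sigma_1$ statement. It therefore holds in $V$, and the sealing implies
(G2).
\end{proof}

We now describe an iteration after which some set belongs to no guessing
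model. The idea of coding by adding branches to some trees and
specializing others is familiar, for example from \cite{cf}. Here a
guessing model will be unable to avoid reading the code.

Assume CH, and let $z$ enumerate $H(\omega_1)$ in type $\omega_1$. Let
$\kappa$ be inaccessible. Fix $s:\kappa\to V_\kappa$ such that, for each
inaccessible $\xi\leq\kappa$, every element of $V_\xi$ equals $s(\eta)$
for cofinally many successor ordinals $\eta<\xi$. We define a countable
support iteration $\langle P_\eta:\eta\leq\kappa\rangle$. Conditions are
partial functions, so that $P_\eta\subseteq P_\xi$ for $\eta<\xi$. Call
$\xi$ \emph{active} if it is inaccessible and $P_\eta\in V_\xi$ for all
$\eta<\xi$.

\begin{itemize}
\item[(I)] At a successor $\eta$, put $\mu_\eta=(|P_\eta|+\aleph_1)^+$ and
$T_\eta=(2^{<\mu_\eta})^V$. If $s(\eta)\in G_\eta$, force with $T_\eta$.
Otherwise add a Cohen real, force with
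$\Col(\omega_1,(2^{\mu_\eta})^V)$, and seal the restriction of $T_\eta$ to
a cofinal set of levels of type $\omega_1$.
\item[(II)] At an active $\xi$, force with
$\Col(\omega_1,\lambda_\xi)\times\dot Q_\xi$. Here
$\lambda_\xi\in[\xi,\kappa)$ is a cardinal chosen in $V$, and it is forced
that $\dot Q_\xi$ has domain contained in $\lambda_\xi$ and that the
product is proper.
\item[(III)] At all other stages do nothing.
\end{itemize}

The next two lemmas hold for every choice of the $\lambda_\xi$ and
$\dot Q_\xi$. Let $G\subseteq P_\kappa$ be generic.

\begin{lemma}\label{code}
$P_\kappa$ is proper and $\kappa$-cc. In $V[G]$, the tree $T_\eta$ has a
cofinal branch outside $V$ if and only if $s(\eta)\in G_\eta$.
\end{lemma}

\begin{proof}
Since $|P_\eta|<\mu_\eta$, the forcing $P_\eta$ adds no cofinal branch to
$T_\eta$. By the approximation property, neither do the Cohen real and
the collapse in (I). So the sealing in (I) is possible, and it seals by
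branches from $V$. This gives the last assertion once we know that
$\omega_1$ is preserved.

The proof of the iteration theorem for proper forcing
(\cite[Chapter III]{shelah}, \cite{abraham}) needs generic conditions in
the $\eta$-th iterand only for models $N[G_\eta]$, where $N\in V$ is a
countable elementary submodel containing the iteration and $\eta$, and
$G_\eta$ is generic over $N$. The only iterand to check is $T_\eta$. If
$\dot D\in N$ names a dense open subset of $T_\eta$, then
$\{t:{}\Vdash t\in\dot D\}$ belongs to $N$, and it is dense because
$T_\eta$ is ${<}\mu_\eta$-closed in $V$. So the union of an $N$-generic
descending sequence in $T_\eta\cap N$, built in $V$, is generic over
$N[G_\eta]$. The chain condition is standard, as $|P_\eta|<\kappa$ for
all $\eta<\kappa$.
\end{proof}

\begin{lemma}\label{none}
In $V[G]$, no guessing model contains $z$.
\end{lemma}

\begin{proof}
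Suppose that $M\ni z$ is guessing, and let $\alpha=\omega_2^M$. Note that
$\alpha<\kappa$.

\emph{Step 1: every set in $V$ whose transitive closure has size at most
$|\alpha|$ in $V$ belongs to $M$.} Let $x\subseteq\alpha$ be countable.
Take $\beta\in[\omega_1,\alpha)$ with $x\subseteq\beta$, and a bijection
$b:\omega_1\to\beta$ in $M$. By properness, $V\cap[\beta]^{\aleph_0}$ is
stationary, so $b[\delta]\in V$ for unboundedly many $\delta$. Thus $x$
is covered by a countable $y\subseteq\alpha$ in $V\cap M$. The transitive
collapse of $y$ maps $\mathcal P(y)^V$ into $H(\omega_1)^V\subseteq M$,
so $\mathcal P(y)^V\subseteq M$. By (G2), $\mathcal P(\alpha)^V\subseteq M$.
The claim follows by coding sets as well-founded relations on $\alpha$.

\emph{Step 2: $\alpha$ is inaccessible in $V$.} It is regular in $M$, and
hence in $V$ by Step 1. Suppose that $\omega_1\leq\beta<\alpha$ and that
$\langle Y_\zeta:\zeta<\alpha\rangle\in V$ is a sequence of distinct
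subsets of $\beta$. This sequence is in $M$. With $b$ as above, form in
$M$ the tree of pairs $(\delta,Y_\zeta\cap b[\delta])$. When
$b[\delta]\in V$, the collapse of $b[\delta]$ injects level $\delta$ into
the range of $z$. Every level is an image of such a level. So in $M$ the
tree has size $\aleph_1$ and at least $\aleph_2$ uncountable branches,
contrary to (G1).

\emph{Step 3: there is an active $\xi\leq\alpha$ with
$\lambda_\xi\geq\alpha$.} Let $\xi\leq\alpha$ be least with
$P_{\xi+1}\notin V_\alpha$. If $\xi=\alpha$, we are done. If
$\xi<\alpha$, then $P_\xi\in V_\alpha$ by Step 2, and only a stage of type
(II) with $\lambda_\xi\geq\alpha$ can leave $V_\alpha$.

\emph{Step 4: $G_\xi\in M$.} By Step 1, $M$ contains the sequence which
lists $s(\eta)$, $T_\eta$ and the set of cofinal branches of $T_\eta$ in
$V$, for successor $\eta<\xi$. View a cofinal branch of $T_\eta$ in $V[G]$
as a subset of $\mu_\eta$. Its proper initial segments are in $M$, and
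$\mu_\eta$ has uncountable cofinality. So the branch is in $M$ by (G2). By
Lemma \ref{code}, $M$ can define the set of those $s(\eta)$, $\eta<\xi$ a
successor, with $s(\eta)\in G_\eta$. Since
$P_\xi=\bigcup_{\eta<\xi}P_\eta\subseteq V_\xi$, this set is $G_\xi$.

Now the collapse at stage $\xi$ adds a surjection $\omega_1\to\alpha$
whose proper initial segments are in $V[G_\xi]$. Code its graph by a set
$Y\subseteq\alpha$. If $y\subseteq\alpha$ is countable and in $V$, then
$Y\cap y\in V[G_\xi]$. This set has a $P_\xi$-name in $M$ by Step 1, so it
is in $M$ by Step 4. As such sets $y$ cover all countable subsets of
$\alpha$, (G2) gives $Y\in M$. But $\alpha$ is a cardinal in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{separation}]
Forcings of the form \cscc\ are ${<}\omega_1$-proper, so BAAFA implies
BFA(\cscc) by Ishiu's theorem. By Lemmas \ref{exists} and \ref{none},
both axioms fail in $V[G]$. It remains to choose the iterands in (II).

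(a) Let $\kappa$ be supercompact; we may assume CH. Let $\ell$ be a Laver
function. At an active $\xi$, use $\ell(\xi)$ if it is a pair
$(\lambda_\xi,\dot Q_\xi)$ as in (II), and otherwise use
$\Col(\omega_1,\xi)$ alone. Let $Q\in V[G]$ be in the class, with dense
sets $D_i$, $i<\omega_1$. Take a large $\lambda$, a name $\dot Q$ for $Q$
which is forced to be in the class, and a sufficiently supercompact
embedding $j$ with $j(\ell)(\kappa)=(\lambda,\dot Q)$. Stage $\kappa$ of
$j(P_\kappa)$ adds a $V[G]$-generic filter $H\subseteq Q$. As in
Baumgartner's consistency proof for PFA, $j$ lifts to $V[G]$, and in the
target model $j[H]$ generates a filter on $j(Q)$ meeting every $j(D_i)$.
Elementarity gives the required filter in $V[G]$.

(b) Recall that an inaccessible $\kappa$ is reflecting if every formula
with parameters in $V_\kappa$ which holds in some $V_\theta$ holds in one
with $\theta<\kappa$. Such a cardinal is reflecting in $L$ \cite{gs}. So
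assume $V=L$ and let $\kappa$ be the least one. For inaccessible $\xi$,
let $f(\xi)$ be the least $\theta$, if any, such that $V_\theta$ satisfies
a formula with parameters in $V_\xi$ which no $V_{\theta'}$ with
$\theta'<\xi$ satisfies. Then $\xi\leq f(\xi)<\kappa$ for inaccessible
$\xi<\kappa$, while $f(\kappa)$ is undefined.

A \emph{request} is a pair $(\psi,\tau)$, where $\psi$ is $\Sigma_1$ and
$\tau$ is a name for a subset of $\omega_1$. At an active $\xi$ put
$\lambda_\xi=|V_{f(\xi)+\omega}|$. In $V[G_\xi]$, take the $<_L$-least
request in $V_\xi$ such that $\psi(\tau^{G_\xi},\omega_1)$ is false but is
forced by a \scc\ forcing of rank below $f(\xi)$. Let $Q_\xi$ be a copy of
such a forcing, and say that the request \emph{acts}. If there is no such
request, let $Q_\xi$ be trivial. The product in (II) is again \scc, hence
proper. We define $s$ from $<_L$ and always choose $<_L$-least names, so
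that the recursion is computed correctly by rank initial segments of $V$.

Suppose that $p\in P_\kappa$ forces that $\psi(\tau,\omega_1)$ is false but
can be forced by a \scc\ forcing. We may take $\tau\in V_\kappa$. Each
request acts at most once. So by the $\kappa$-cc there is $\xi_0<\kappa$,
with $p,\tau\in V_{\xi_0}$, such that no request preceding $(\psi,\tau)$
can act after stage $\xi_0$. For suitable large $\theta$, the model
$V_\theta$ satisfies a sufficient fragment of ZFC and the following
statement, as witnessed by $\kappa$:
\begin{quote}
there is an inaccessible $\xi>\xi_0$ such that $f$ maps the inaccessibles
below $\xi$ into $\xi$, $f(\xi)$ is undefined, and $p$ forces in $P_\xi$
that $\psi(\tau,\omega_1)$ is false but can be forced by a \scc\ forcing.
\end{quote}
Reflect this to some $\theta<\kappa$. The resulting $\xi$ is active and
$f(\xi)\geq\theta$. So $p$ forces that $(\psi,\tau)$ acts at $\xi$, making
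$\psi(\tau,\omega_1)$ true. This contradiction shows that BFA(\scc) holds
in $V[G]$.
\end{proof}

\section{Bounded forcing axioms and the continuum}\label{sec:cont}

As in the Todor\v{c}evi\'c--Veli\v{c}kovi\'c argument, we code by splitting
a club into countably many homogeneous sets. Their colouring is a
parameter of size $\aleph_2$, which a bounded axiom cannot use. Following
Moore \cite{moore}, we instead read colours in the transitive collapses of
countable sets. Playing $\omega_1$ against $\omega_2$ to control a
colouring on finite sets is an idea from \cite{shelah:colouring}.

Fix injections $e_\nu:\nu\to\omega$ for $\nu<\omega_1$. For a countable set
of ordinals $N$, define an injection $e_N:N\to\omega$ by
$e_N(\eta)=e_{\ot(N)}(\ot(N\cap\eta))$, and put
$\delta_N=\sup(N\cap\omega_1)$.

\begin{definition}\label{colour}
Let $M,N$ be countable sets of ordinals with $\delta_M,\sup M\in N$. Put
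\begin{align*}
\zeta&=\min\{\eta\in N:\eta\geq\sup M,\ e_N(\eta)\leq e_N(\delta_M)\},\\
\rho&=\min\{\eta\in N:\eta\geq\delta_M,\ e_N(\eta)\leq e_N(\zeta)\},
\end{align*}
and $[M,N]=\ot(N\cap\rho)$. If $\zeta$ does not exist, or if $\delta_M$ or
$\sup M$ is not in $N$, put $[M,N]=0$.
\end{definition}

When $\delta_M,\sup M\in N$, the countable ordinal $[M,N]$ depends only on
the order types of $N$, $N\cap\delta_M$ and $N\cap\sup M$.

Fix bijections $b_\beta:\omega_1\to\beta$ for $\omega_1\leq\beta<\omega_2$.
Let $\mathcal C$ be the club of countable $N\subseteq\omega_2$ such that
$N\cap\omega_1$ is an ordinal and $N\cap\beta=b_\beta[N\cap\omega_1]$ for
all $\beta\in N\setminus\omega_1$.

\begin{lemma}\label{rectangle}
Assume $\MA$. Let $S\subseteq\omega_1$ be stationary and let $G$ be generic
for a $\sigma$-closed forcing $R$. Let $X\in V[G]$ be a family of nonempty
finite subsets of $\mathcal C$ such that every countable subset of
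$\omega_2^V$ is contained in $\bigcap a$ for some $a\in X$. Then there are
$a,a'\in X$ such that $M\subsetneq N$ and $[M,N]\in S$ for all $M\in a$ and
$N\in a'$.
\end{lemma}

\begin{proof}
Let $r_0$ force that $\dot X$ is such a family. For $r\leq r_0$, let $X_r$
be the set of all $a$ which some extension of $r$ forces into $\dot X$.
Given $\xi<\omega_1$ and $\gamma<\omega_2$, there is $a\in X_r$ with
$\delta_M\geq\xi$ and $\sup M>\gamma$ for all $M\in a$. For fixed $\xi$, the
same finite set $d^r_\xi=\{\delta_M:M\in a\}$ occurs for unboundedly many
$\gamma$. Hence there is a club $E^r\subseteq\omega_2$ with the following
property:
\begin{itemize}
\item[($*$)] if $\xi<\omega_1$ and $\gamma<\zeta\in E^r$, then some
$a\in X_r$ satisfies $\{\delta_M:M\in a\}=d^r_\xi$ and
$\gamma<\sup M<\zeta$ for all $M\in a$.
\end{itemize}

Take a countable $H\prec H(\theta)$ containing all these objects, with
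$\delta=H\cap\omega_1\in S$. Put $\beta=\sup(H\cap\omega_2)$ and
$y=(H\cap\omega_2)\cup\{\delta,\beta\}$. Let
$R_H=\{r\in R\cap H:r\leq r_0\}$. For a nonempty finite
$a'\subseteq\mathcal C$ with $y\subseteq\bigcap a'$, let $D(a')$ be the set
of $r\in R_H$ which force into $\dot X$ some $a\in H$ such that
$[M,N]=\delta$ for all $M\in a$ and $N\in a'$.

We claim that $D(a')$ is dense in $R_H$. Given $r\in R_H$, make the
following choices in order. Each is possible because $a'$ is finite and the
$e_N$ are injective.
\begin{enumerate}
\item Choose $\zeta\in E^r\cap H$ of cofinality $\omega$ with
$e_N(\zeta)>e_N(\delta)$ for all $N\in a'$. Note that $H\cap\zeta$ is
cofinal in $\zeta$.
\item Choose $\xi<\delta$ above every $\eta<\delta$ such that
$e_N(\eta)\leq e_N(\zeta)$ for some $N\in a'$. Note that
$d^r_\xi\subseteq[\xi,\delta)$.
\item Choose $\gamma\in H\cap\zeta$ above every $\eta<\zeta$ such that
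$\eta\in N$ and $e_N(\eta)\leq\max e_N[d^r_\xi]$ for some $N\in a'$.
\end{enumerate}
By elementarity there are $a\in H$ as in ($*$) and $r'\leq r$ in $H$ forcing
$a\in\dot X$. Let $M\in a$ and $N\in a'$. Then
$\delta_M,\sup M\in y\subseteq N$. By (2), $e_N(\zeta)<e_N(\delta_M)$, so by
(3) the first ordinal in Definition \ref{colour} is our $\zeta$. By (1) and
(2), the second is $\delta$. Thus $[M,N]=\ot(N\cap\delta)=\delta$, and
$r'\in D(a')$.

There are at most $\aleph_1$ distinct sets $D(a')$. Indeed, let
$N\in\mathcal C$ contain $y$. For $M\in\mathcal C\cap H$, the value $[M,N]$
is determined by $M$, $\ot(N)$ and $N\cap\beta=b_\beta[N\cap\omega_1]$. So
$D(a')$ is determined by the finitely many pairs of countable ordinals
$(\ot(N),N\cap\omega_1)$, $N\in a'$.

By $\MA$, some filter on the countable poset $R_H$ meets all the $D(a')$.
Let $r^*$ be a lower bound for this filter. If $r^*\in G$, choose $a'\in X$
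with $y\subseteq\bigcap a'$. Then $D(a')$ provides $a$, and
$M\subseteq H\cap\omega_2^V\subsetneq N$ for $M\in a$ and $N\in a'$. Since
$r_0$ was arbitrary, we are done.
\end{proof}

Split $\omega_1$ into stationary sets $U_u$ indexed by the finite sets
$u\subseteq\omega_1$, and put $S_i=\bigcup\{U_u:i\in u\}$ for $i<\omega_1$.
Any intersection of finitely many of the $S_i$ and of complements of
finitely many others is stationary.

\begin{definition}
An ordinal $\alpha$ \emph{codes} $A\subseteq\omega_1$ if there are a
continuous increasing chain $\langle N_\xi:\xi<\omega_1\rangle$ of countable
sets with union $\alpha$ and a function $F:\omega_1\times\omega_1\to\omega$
such that
\begin{equation}\label{hom}
\text{if $\xi<\eta$ and $F(i,\xi)=F(i,\eta)$, then }\quad
[N_\xi,N_\eta]\in S_i\iff i\in A.
\end{equation}
\end{definition}

\begin{proof}[Proof of Theorem \ref{continuum}]
An ordinal codes at most one set. For suppose that
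$(\langle N_\xi\rangle,F)$ and $(\langle N'_\xi\rangle,F')$ witness that
$\alpha$ codes $A$ and $A'$. The two chains agree on a club. Given $i$, there
are $\xi<\eta$ in this club with $F(i,\xi)=F(i,\eta)$ and
$F'(i,\xi)=F'(i,\eta)$. By \eqref{hom}, $i\in A$ if and only if $i\in A'$.

Assume BFA(\scc), so that $\MA$ holds, and fix $A\subseteq\omega_1$. Force
with $\Col(\omega_1,\omega_2)$, and take a continuous increasing chain
$\langle N_\xi:\xi<\omega_1\rangle$ in $\mathcal C$ with union $\omega_2^V$.
Let $Q$ be the poset of finite partial functions $F$ satisfying \eqref{hom}.
Any pair $(i,\xi)$ can be added to the domain of a condition by using a fresh
value.

To see that $Q$ is ccc, let $p_\tau$, $\tau<\omega_1$, be conditions. Let
$u_\tau$ and $v_\tau$ be the two projections of the domain of $p_\tau$. We
may assume that these form $\Delta$-systems with roots $u$ and $v$, and that
the $p_\tau$ are pairwise isomorphic by maps fixing the roots. If $v_\tau=v$,
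then any two of the conditions are compatible. Otherwise apply Lemma
\ref{rectangle} to
\begin{align*}
X&=\bigl\{\{N_\xi:\xi\in v_\tau\setminus v\}:\tau<\omega_1\bigr\},\\
S&=\{\rho<\omega_1:\text{for all }i\in u,\ \rho\in S_i\iff i\in A\}.
\end{align*}
We obtain $\tau\neq\tau'$ such that $\xi<\eta$ and $[N_\xi,N_\eta]\in S$
whenever $\xi\in v_\tau\setminus v$ and $\eta\in v_{\tau'}\setminus v$. An
instance of \eqref{hom} for $p_\tau\cup p_{\tau'}$ which does not lie within
one of the two conditions involves some $i\in u$ and such a pair $\xi,\eta$.
So $p_\tau\cup p_{\tau'}$ is a condition.

Thus $\Col(\omega_1,\omega_2)*\dot Q$ forces that some ordinal codes $A$. This
is a $\Sigma_1$ statement in $A$, $\omega_1$, $\langle e_\nu\rangle$ and
$\langle S_i\rangle$, so it holds in $V$. A code is necessarily below
$\omega_2$. Sending each set to its least code therefore gives an injection
$\mathcal P(\omega_1)\to\omega_2$ definable over $H(\omega_2)$. Finally,
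$\MA$ gives $2^{\aleph_0}\geq\aleph_2$.
\end{proof}

\section{Weak club guessing without thinness}\label{sec:wcg}

Let $\beta<\omega_1$ be infinite and indecomposable. A
\emph{$\beta$-ladder system} assigns to each nonzero $\gamma<\omega_1$
divisible by $\beta$ a club $A_\gamma\subseteq\gamma$ of type $\beta$. For
other $\gamma$ we put $A_\gamma=\emptyset$. The principle $\WCG_\beta$ says
that there is such a system for which every club $C\subseteq\omega_1$ contains
some $\gamma$ with $\ot(A_\gamma\cap C)=\beta$.

For Theorem \ref{wcg}(a) we use the forcing of \cite[Theorem 2.5]{afms}. There
thinness puts the traces of the ladders into the models of a tower. We use
$\MA$ instead, to prepare for all ladders at once.

\begin{proof}[Proof of Theorem \ref{wcg}(a)]
Assume $\BPFA_\alpha$, and hence $\MA$. Fix a $\beta$-ladder system. Let $P$
consist of the nonempty closed bounded $p\subseteq\omega_1$ with
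$\ot(p\cap A_\gamma)<\beta$ for all $\gamma$, ordered by end-extension. It is
enough to show that $P$ is $\alpha$-proper. For finite $F\subseteq\omega_1$
write $A_F=\bigcup_{\gamma\in F}A_\gamma$. We prove the following by induction
on $\eta<\beta$.

\begin{quote}
Let $\langle M_i:i\leq\eta\rangle$ be a tower, $\delta_i=M_i\cap\omega_1$,
$D=\{\delta_i:i\leq\eta\}$ and $p\in P\cap M_0$. There is a countable set
$\Sigma$ of conditions $q\leq p$, generic for the tower and with
$\max q=\delta_\eta$, such that for every finite $F$ some $q\in\Sigma$
satisfies $(q\setminus p)\cap A_F\subseteq D$.
\end{quote}

By elementarity, $\Sigma$ can be found as an element, and so as a subset, of
any further model containing the tower. The successor case therefore follows
from the previous case and the case $\eta=0$.

In the other cases we first find a countable $Q\subseteq P$ containing $p$,
and sets $E_n\subseteq Q$, such that
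\begin{itemize}
\item[($**$)] for all $q\in Q$, $n<\omega$ and finite $F$, there is
$q'\leq q$ in $E_n$ with $(q'\setminus q)\cap A_F\subseteq D$.
\end{itemize}
If $\eta=0$, let $Q=\{q\in P\cap M_0:q\leq p\}$, and let the $E_n$ be the
traces on $Q$ of the dense open sets in $M_0$. Given $q$ and such a dense set,
there is a club $K\in M_0$ above $\max q$ such that for each $\nu\in K$, some
extension of $q\cup\{\nu\}$ in the dense set lies below the next point $\nu'$
of $K$. Since $\ot(A_F)<\beta\cdot\omega<\delta_0=\ot(K\cap\delta_0)$, some
such interval $[\nu,\nu')$ below $\delta_0$ misses $A_F$. This gives ($**$).

If $\eta$ is a limit, fix $\eta_n$ cofinal in $\eta$. Let $Q$ consist of $p$
and, for each $i<\eta$, of those $q\leq p$ in $M_{i+1}$ which are generic for
$\langle M_j:j\leq i\rangle$ and have maximum $\delta_i$. Let $E_n$ consist of
those with $i\geq\eta_n$. Then ($**$) follows from the inductive hypothesis
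applied to intervals of the tower.

Now order the pairs $(q,F)$, with $q\in Q$ and $F$ finite, by putting
$(q',F')\leq(q,F)$ if $q'\leq q$, $F'\supseteq F$ and
$(q'\setminus q)\cap A_F\subseteq D$. This poset is $\sigma$-centered. Apply
$\MA$ to the finite support product of $\omega$ copies of it. We get filters
$H_k$, $k<\omega$, with two properties. For all $k$ and $n$, $H_k$ contains a
pair $(q,F)$ with $q\in E_n$ and $\delta_\eta\in F$. For every finite $F$,
some $H_k$ contains $(p,F)$.

Let $q_k$ be the union of the first coordinates in $H_k$, with $\delta_\eta$
added. The set $q_k\cap A_{\delta_\eta}$ is covered by $D$ and a bounded
subset of $A_{\delta_\eta}$, so it has type less than $\beta$. For
$\gamma\neq\delta_\eta$ the requirement on $q_k\cap A_\gamma$ is immediate.
Hence $q_k\in P$, and $\Sigma=\{q_k:k<\omega\}$ is as required.
\end{proof}

Together with the consistency of $\BPFA_\alpha+\WCG_\alpha$
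\cite[Theorem 1.1]{afms}, this shows that $\WCG_\alpha$ does not imply
$\WCG_\beta$ for $\alpha<\beta$.

For an $\omega$-ladder system $\bar L$, let $P_{\bar L}$ be the forcing with
closed bounded subsets of $\omega_1$ meeting each $L_\gamma$ in a finite set,
ordered by end-extension. We use Shelah's theorem that countable support
iterations of forcings $P_{\bar L}$ are proper and add no reals
(\cite[Chapter XVIII, \S2]{shelah}; see also \cite{nnr}). Over $L$, such an
iteration of length $\omega_2$ is $\aleph_2$-cc, and with suitable bookkeeping
it forces $\neg\WCG_\omega$.

\begin{proof}[Proof of Theorem \ref{wcg}(b)]
We show that $\WCG_{\omega^\omega}$ holds in this extension of $L$. A
\emph{rule} is a function $f$ on $\omega_1$ such that, for some $j<\omega$,
each $f(\gamma)$ is a nonempty closed bounded subset of
$\omega_1\setminus\gamma$ of type less than $\omega^j$. In $L$, $\Diamond^*$
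gives countable families $\mathcal A_\delta$ such that for every rule $f$ we
have $f{\restriction}\delta\in\mathcal A_\delta$ for club many $\delta$. We may
assume that each member of $\mathcal A_\delta$ is the restriction of a rule and
has values contained in $\delta$.

Let $\delta$ be divisible by $\omega^\omega$, and list $\mathcal A_\delta$ as
$f_0,f_1,\dots$. Choose $\gamma_n$ increasing and cofinal in $\delta$ so that
$f_n(\gamma_n)$, followed by a closed interval of type $\omega^n+1$, fits below
$\gamma_{n+1}$. The union $A_\delta$ of all these sets and intervals is a club
in $\delta$ of type $\omega^\omega$.

Call a countable $N\prec H(\theta)$, in $L$ or in an extension, \emph{caught}
if for every rule $f\in N$ there is $\gamma<\delta=N\cap\omega_1$ with
$f(\gamma)\subseteq A_\delta$. In $L$, every $N$ containing the
$\Diamond^*$-sequence is caught. We prove the usual properness iteration lemma
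\cite{abraham} for such an $N$, with the additional clause that the generic
conditions force $N[\dot G]$ to be caught.

For the successor step, let $N$ be caught, with $\bar L\in N$ and
$p\in P_{\bar L}\cap N$. We build a descending sequence in $N$ below $p$ which
adds no point of $L_\delta$. Dense sets in $N$ are met as in the case $\eta=0$
above. Suppose that we have reached $q$, and let $\dot f\in N$ name a rule. We
may assume that $q$ decides its bound $j$. Working in $N$, choose for each
$\gamma<\omega_1$ ordinals $\gamma_0<\gamma_1<\cdots$ above $\gamma$ and
$\max q$, and conditions $q_m\leq q$ forcing $\dot f(\gamma_m)=x_m$, such that
\[
x_m\cup(q_m\setminus q)\subseteq[\gamma_m,\gamma_{m+1}).
\]
Then $f'(\gamma)=\bigcup_m x_m\cup\{\sup_m\gamma_m\}$ defines a rule in $N$
with bound $j+1$. Take $\gamma<\delta$ with $f'(\gamma)\subseteq A_\delta$. As
$\sup_m\gamma_m<\delta$, some interval $[\gamma_m,\gamma_{m+1})$ misses
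$L_\delta$. We continue with $q_m$, which forces
$\dot f(\gamma_m)\subseteq A_\delta$. After $\omega$ steps, the union of the
sequence with $\delta$ added is the required condition.

At a limit stage $\eta$, the usual construction runs through stages $\eta_n$
cofinal in $N\cap\eta$ and names for descending conditions
$p_n\in P_\eta\cap N$. Inductively, $N[G_{\eta_n}]$ is caught. Let $\dot f$ be
the $n$-th $P_\eta$-name for a rule in $N$, and assume that $p_n$ decides its
bound. In $N[G_{\eta_n}]$, choose for every $\gamma$ a condition
$p^\gamma\leq p_n$ with $p^\gamma{\restriction}\eta_n\in G_{\eta_n}$ which
decides $\dot f(\gamma)$. This is possible because no reals are added. The
decided values form a rule in $N[G_{\eta_n}]$, so for some $\gamma<\delta$ the
value is contained in $A_\delta$. Choose $p_{n+1}$ below this $p^\gamma$. This
completes the induction.

Finally, let $\dot C$ name a club, and take $N\ni\dot C$ as above, containing a
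given condition. A generic extension of that condition forces that
$\delta\in\dot C$ and that $N[\dot G]$ is caught. For each $j$, the map sending
$\gamma$ to the first $\omega^j+1$ points of $C\setminus\gamma$ is a rule in
$N[G]$. Hence $\ot(A_\delta\cap C)=\omega^\omega$.
\end{proof}

\section{Strong Axiom A and embeddability}\label{sec:strong}

We recall the definitions from \cite{afms}. A forcing satisfies \emph{uniform
Axiom A via $\leq_0$} if $\leq_0$ refines its ordering, $\leq_0$-descending
$\omega$-sequences have $\leq_0$-lower bounds, and for every antichain $A$,
each condition has a $\leq_0$-extension compatible with only countably many
members of $A$. This implies ${<}\omega_1$-properness \cite{ishiu}. A forcing
$P$ satisfies \emph{strong Axiom A} if there are an equivalent quasi-order $P'$
and $\leq_0$ on $P'$ such that $S\times P'$ satisfies uniform Axiom A via
${\leq_S}\times{\leq_0}$ for every $\sigma$-closed $S$.

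The construction of $P'$ below adapts Ishiu's idea of attaching towers to
conditions.

\begin{proof}[Proof of Theorem \ref{strong}]
(i)$\Rightarrow$(ii). Let $S$ be $\sigma$-closed and let $\dot A$ name a
maximal antichain of $P'$. Take a maximal antichain $A$ of pairs
$(s,q)\in S\times P'$ such that $s$ forces $q$ to lie below a member of
$\dot A$. If $(s',q')$ is compatible with only countably many members of $A$,
then $s'$ forces that $q'$ is compatible with only countably many members of
$\dot A$. By density, and since $S$ adds no countable sequences, $P'$ satisfies
uniform Axiom A via $\leq_0$ in $V^S$.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Let $K$ witness (iii), and let $B$ be the Boolean
completion of $P$ in $V$. Let $P'$ be the set of triples $x=(p,k,\dot t)$, with
$p\in P$, $k\in K$ and $\dot t$ from a sufficiently large set of $K$-names,
such that
\begin{itemize}
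\item $k$ forces that $\dot t$ is a countable tower with a last model, whose
first model contains $p$ and $P$,
\item $k$ decides the countable family $\mathcal Z_x$ of all sets $D\cap M$,
where $M$ is a model of $\dot t$ and $D\in M$ is dense in $P$.
\end{itemize}
Put $b(x)=p\wedge\bigwedge_{Z\in\mathcal Z_x}\bigvee Z$. In $V^K$ some
$q\leq p$ is generic for the tower. Each $Z\in\mathcal Z_x$ is predense below
$q$, so $b(x)\neq0$. Order $P'$ by comparing the values $b(x)$. Then $P'$ is
equivalent to $P$.

Let $(p,k',\dot t')\leq_0(p,k,\dot t)$ if $k'\leq k$ and $k'$ forces that
$\dot t'$ end-extends $\dot t$. This refines the ordering. To bound a descending
$\omega$-sequence, take the union of the towers, add a last model if necessary,
and strengthen a lower bound in $K$ to decide the new family.

Let $S$ be $\sigma$-closed, let $A\subseteq S\times P'$ be an antichain, and let
$s\in S$ and $x=(p,k,\dot t)\in P'$. The set $D$ of pairs in $S\times P$
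compatible with at most one member of $A$ is dense and open. Work in $V^K$ below
$k$. There $S$ is still $\sigma$-closed and $|P|\leq\aleph_1$. So there is a
descending sequence $\langle s_\xi:\xi<\omega_1\rangle$ below $s$ such that
$D'=\{q:\exists\xi\ (s_\xi,q)\in D\}$ is dense in $P$. Extend the tower by a
model $M\ni D'$, and put $Z=D'\cap M$. For some $\xi$, the condition $s'=s_\xi$
satisfies $\{s'\}\times Z\subseteq D$.

Back in $V$, extend $k$ to decide $s'$, $Z$ and the new family. This gives
$x'\leq_0x$ with $b(x')\leq\bigvee Z$. Every member of $A$ compatible with
$(s',x')$ is compatible with $(s',q)$ for some $q\in Z$, and there are only
countably many such members.
\end{proof}

We turn to the counterexample. Given $\bar E=\langle E_\delta:\delta<\omega_1\rangle$
with $E_\delta\subseteq\delta$, let $P_{\bar E}$ consist of the pairs $(c,f)$,
ordered by end-extension, where $c\subseteq\omega_1$ is nonempty, closed and
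bounded, $f:c\to\omega$, and for each limit point $\delta$ of $c$:
\begin{itemize}
\item[($\dagger$)] either $E_\delta\setminus c$ is unbounded in $\delta$, or $f$
is finite-to-one on $(E_\delta\cap c)\setminus\gamma$ for some $\gamma<\delta$.
\end{itemize}

\begin{lemma}\label{PE}
$P_{\bar E}$ is ${<}\omega_1$-proper.
\end{lemma}

\begin{proof}
We prove the following by induction on $\eta<\omega_1$. Let
$\langle M_i:i\leq\eta\rangle$ be a tower, $\delta_i=M_i\cap\omega_1$,
$\delta=\delta_\eta$ and $D=\{\delta_i:i\leq\eta\}$. Let $(c_0,f_0)\in M_0$ be a
condition, let $n<\omega$, and let $\zeta\notin D$ be an ordinal above
$\max c_0$. Then there is an extension $(c,f)$, generic for the tower, such that
$\max c=\delta$, $\zeta\notin c$, and $f{\restriction}D$ is finite-to-one with
values at least $n$.

Note that a condition can skip any countable $\xi$ above its maximum by adding
the single point $\xi+1$. For $\eta=0$, first skip $\zeta$ if $\zeta<\delta$.
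Then meet the dense sets of $M_0$ one by one. If $E_\delta$ is unbounded in
$\delta$, skip a point of $E_\delta$ after each step. Finally add $\delta$ with
value $n$. The successor case follows by applying the inductive hypothesis inside
$M_\eta$, and then the case of one model.

For limit $\eta$, choose $\eta_0<\eta_1<\cdots$ cofinal in $\eta$, with
$\delta_{\eta_0}>\zeta$ if $\zeta<\delta$. If $E_\delta\setminus D$ is unbounded
in $\delta$, arrange also that each interval
$(\delta_{\eta_{k-1}},\delta_{\eta_k})$, $k\geq1$, contains a point $\zeta_k$ of
this set. Apply the inductive hypothesis successively to the blocks
$\langle M_i:i\leq\eta_0\rangle$ and $\langle M_i:\eta_{k-1}<i\leq\eta_k\rangle$.
Treat the $k$-th block inside $M_{\eta_k+1}$, with $n+k$ in place of $n$. Avoid
$\zeta$ in the first block, and avoid $\zeta_k$, if defined, in the $k$-th. Take
the union and add $\delta$ with value $n$. Then $f$ is finite-to-one on $D$.
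Either all the $\zeta_k$ are omitted or a tail of $E_\delta$ lies in $D$, so
($\dagger$) holds at $\delta$.
\end{proof}

Let $\lambda=(2^{\aleph_0})^+$. Fix a map $\ell$ from
$\{\beta<\lambda:\mathrm{cf}(\beta)=\omega\}$ to the countable subsets of
$\omega_1$ which takes every value on a stationary set. Put
$\ell(\beta)=\emptyset$ for other $\beta<\lambda$. The next lemma is proved by a
standard game argument of Namba type.

\begin{lemma}\label{guess}
In any $\sigma$-closed extension, if $D\subseteq\omega_1$ and
$\langle\beta_\delta:\delta<\omega_1\rangle$ is increasing, continuous and cofinal
in $\lambda$, then $\{\delta:\ell(\beta_\delta)=D\cap\delta\}$ is stationary.
\end{lemma}

\begin{proof}
Fix a condition $r_{-1}$, names $\dot D$ and $\dot\beta_\delta$, and a name
$\dot F$ for a club. Let $e=\langle(\delta_n,d_n):n<\omega\rangle$, where the
$\delta_n$ are increasing countable ordinals and $d_n\subseteq\delta_n$. In round
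$n$ of the game $\mathcal G_e$, player I plays $\gamma_n<\lambda$. Player II
answers with $r_n\leq r_{n-1}$ and $\beta^n>\gamma_n$ such that
\[
r_n\Vdash\delta_n\in\dot F,\quad\dot D\cap\delta_n=d_n,\quad
\dot\beta_{\delta_n}=\beta^n.
\]
She wins if she can always move. The game is closed, hence determined.

Suppose that I has a winning strategy $\sigma_e$ for every $e$. There are only
$2^{\aleph_0}<\lambda$ sequences $e$. So we can recursively choose $r_n$,
$\delta_n$, $d_n$ and $\beta^n$ satisfying the displayed formula, with $\beta^n$
above the responses of all the $\sigma_e$ to the earlier moves. This play defeats
$\sigma_e$ for the resulting $e$, a contradiction.

So II has a winning strategy for some $e$. Put $\delta=\sup_n\delta_n$ and
$d=\bigcup_nd_n$. For club many $\beta<\lambda$, her strategy answers moves below
$\beta$ by ordinals below $\beta$. Take such a $\beta$ of cofinality $\omega$ with
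$\ell(\beta)=d$, and let I play a sequence cofinal in $\beta$. A lower bound of the
$r_n$ forces $\delta\in\dot F$, $\dot\beta_\delta=\beta$ and $\dot D\cap\delta=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counterexample}]
Let $g:\omega_1\to\lambda$ be generic for $K=\Col(\omega_1,\lambda)$, and put
$E_\delta=\ell(\sup g[\delta])\cap\delta$. Let $P=K*\dot P_{\bar E}$, represented
by the pairs $(k,p)\in V$ such that $k$ forces $p\in\dot P_{\bar E}$. The same
definition gives the same poset in any $\sigma$-closed extension. There $P$ is an
iteration of two ${<}\omega_1$-proper forcings, by Lemma \ref{PE}. So $P$ satisfies
strong Axiom A by Theorem \ref{strong}.

Suppose that $P$ embeds completely into $R*\dot Q$, with $R$ $\sigma$-closed and
$\dot Q$ ccc. Replacing $R$ by $R\times K$, we may assume that $W=V^R$ contains an
increasing continuous sequence $\langle\beta_\delta:\delta<\omega_1\rangle$ cofinal
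in $\lambda$. The ccc extension $W^Q$ contains a generic $(g,C,f)$ for $P$, where
$C$ is a club and $f:C\to\omega$. There is a club $D\in W$ such that $D\subseteq C$
and $\sup g[\delta]=\beta_\delta$ for all $\delta\in D$.

By Lemma \ref{guess}, the set of limit points $\delta$ of $D$ with
$\ell(\beta_\delta)=D\cap\delta$ is stationary in $W$, and hence in $W^Q$. For such
$\delta$ we have $E_\delta=D\cap\delta\subseteq C$. So ($\dagger$) gives
$\gamma<\delta$ such that $f$ is finite-to-one on $D\cap[\gamma,\delta)$. By Fodor's
lemma, one $\gamma$ works for unboundedly many $\delta$. Then $f$ is finite-to-one
on the uncountable set $D\setminus\gamma$, which is absurd.
\end{proof}

The gap in \cite{afms} is at the end of the proof of its Sublemma 3.5. The set
$\sigma\cup\{p'\}$ is treated there as an extension of the condition $\sigma$. This
requires $\sigma$ to be predense below $p'$, which the construction does not ensure.
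The implication from embeddability to strong Axiom A is not affected. Neither is the
counterexample to Baumgartner's conjecture in \cite[Corollary 1.4]{afms}, which uses
only that implication.

\section{Remaining questions}

We have not settled \cite[Question 4.2]{afms} as it is literally stated. By Theorem
\ref{counterexample}, its product condition does not characterize embeddability. By
Theorem \ref{strong}, the question reduces to the following one, and the answer is
positive when $|P|\leq\aleph_1$.

\begin{question}
If $S\times P$ is ${<}\omega_1$-proper for every $\sigma$-closed $S$, must $P$ be
${<}\omega_1$-proper in every $\sigma$-closed extension?
\end{question}

Caicedo and Veli\v{c}kovi\'c \cite{cv} obtain from BPFA a simpler well-ordering than
the one in Theorem \ref{continuum}.

\begin{question}
Does \textup{BFA(\scc)} imply that $\mathcal P(\omega_1)$ has a well-ordering which
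is $\Delta_1$ over $H(\omega_2)$ in a parameter?
\end{question}

\end{document}
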